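\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\EM}{{\mathbb E}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\one}{{\bf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{The Lyapunov exponent at a balanced hyperbolic \\ critical point by averaging over norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Moor, Sadel and Schulz-Baldes proved that the Lyapunov exponent vanishes like an inverse logarithm at a balanced hyperbolic critical point, such as the band center of the random hopping model. This note gives a short and self-contained proof. Furstenberg's formula is written for a family of weighted $\ell^1$-norms and integrated over the weight. The leading term of the resulting integrand is constant, so that the Furstenberg measure need not be computed. The argument improves the error bound to its optimal order and treats critical points of rotating, confined and mixed type at once.
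\end{abstract}

\section{Main results and outline}
\label{sec-Intro}

Consider real random $2\times 2$ matrices depending on a small parameter $\epsilon$ as
\begin{equation}
\label{eq-Family}
T^\epsilon
\;=\;
\pm\left[\one\,+\,\epsilon
\begin{pmatrix} c & b-a \\ a+b & -c \end{pmatrix}
\,+\,\Oo(\epsilon^2)\right] D
\;,
\qquad
D\;=\;\begin{pmatrix} \kappa & 0 \\ 0 & \kappa^{-1} \end{pmatrix}
\;.
\end{equation}
Here $a$, $b$, $c$ and $\log(\kappa)$ are bounded random variables, not necessarily independent, and the remainder is bounded uniformly in the randomness. It is assumed that $\EM(\log(\kappa))=0$ and that $\kappa$ is not constant. In the terminology of \cite{DSS2}, $\epsilon=0$ is then a balanced hyperbolic critical point, said to be of rotating type if $a>|b|$ almost surely. The object of interest is the Lyapunov exponent
$$
\gamma^\epsilon
\;=\;
\lim_{N\to\infty}\,\frac{1}{N}\,\EM\,\log\big(\|T^\epsilon_N\cdots T^\epsilon_1\|\big)
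$$
of a sequence $(T^\epsilon_n)_{n\geq 1}$ of independent copies of $T^\epsilon$.

\begin{theorem}
\label{theo-Rotating}
If $a>|b|$ almost surely, then as $\epsilon\to 0$
\begin{equation}
\label{eq-Main}
\gamma^\epsilon
\;=\;
\frac{\EM\big(\log(\kappa)^2\big)}{\big|\log(|\epsilon|)\big|}
\;+\;
\Oo\Big(\frac{1}{\log(|\epsilon|)^2}\Big)
\;.
\end{equation}
\end{theorem}

With an additional factor $\log(|\log(|\epsilon|)|)^3$ in the error term, this is the main theorem of De Moor, Sadel and Schulz-Baldes \cite[Theorem~1]{DSS2}. The order of the error in \eqref{eq-Main} cannot be improved in general, because passing to the family $T^{2\epsilon}$ shifts $|\log(|\epsilon|)|$ by $\log(2)$ without changing $\kappa$. The standard example is Dyson's random hopping model \cite{Dys} with i.i.d.\ hopping terms $\tau_n>0$. Its two-site transfer matrix at energy $\epsilon$ has the form \eqref{eq-Family} with $\kappa=\tau_2/\tau_1$, $a+b=\tau_2^{-2}$ and $a-b=1$.

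\vspace{.2cm}

The proof in \cite{DSS2} first shows that the Furstenberg measure is approximately triangular in logarithmic variables. Building on \cite{DSS1}, this is done with faster and slower comparison processes, optional stopping and renewal theory. The other earlier proofs of such asymptotics concern the random field Ising chain, for which $a=0$ and $b=1$, and they use that its transfer matrices have positive entries. Giacomin and Greenblatt \cite{GG}, and later Collin, Giacomin, Greenblatt and Hu \cite{CGGH}, construct an approximate invariant measure following Derrida and Hilhorst \cite{DH}. Under regularity assumptions on the law of $\kappa$ they obtain expansions that go beyond \eqref{eq-Main}. Collin \cite{Col1,Col2} estimates the partition function directly, and in \cite{Col2} needs only a second moment of $\log(\kappa)$.

\vspace{.2cm}

Let us describe the argument given here. Furstenberg's formula \cite{Fur,BL} expresses $\gamma^\epsilon$ as the mean one-step growth of the logarithm of a norm, and any norm may be used. We take
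\begin{equation}
\label{eq-Norms}
\|v\|_t\;=\;e^{t}\,|v_1|\,+\,e^{-t}\,|v_2|
\;,
\qquad v\in\RM^2\,,\;\; t\in\RM\;.
\end{equation}
The matrix $D$ merely shifts $t$ by $\log(\kappa)$. By Taylor's formula, the integral over $t$ of the mean growth produced by $D$ is therefore $\EM(\log(\kappa)^2)$, for every direction $v$ off the axes. Moreover, $T^\epsilon$ is close to $\pm D$ in the norm $\|\cdot\|_t$ for $t$ in an interval of length $|\log(|\epsilon|)|-\Oo(1)$. Integrating over this interval gives $|\log(|\epsilon|)|\,\gamma^\epsilon\approx\EM(\log(\kappa)^2)$. The errors come from the two ends of the interval, and one pointwise inequality bounds them by a multiple of $\gamma^\epsilon$ itself.

\vspace{.2cm}

Averaging over norms amounts to adding a coboundary to the integrand of Furstenberg's formula, and the idea of doing so is taken from \cite[Section~4]{DSS2}. The coboundary used there spreads the integrand over a fixed fraction of the relevant logarithmic range, and the mass of that fraction then has to be computed. Here it is spread over the whole range, so that the leading term only involves the total mass $1$. In particular, the triangular law of \cite{DSS2} is neither used nor reproved.

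\vspace{.2cm}

The condition $a>|b|$ enters only through the following consequence. Let us call the critical point {\it non-degenerate} if, for all $\xi,\eta\in\RM$, neither of the random variables
\begin{equation}
\label{eq-AlphaBeta}
\alpha\;=\;b-a-\eta\,(1-\kappa^{2})
\;,
\qquad
\beta\;=\;a+b-\xi\,(1-\kappa^{-2})
\end{equation}
vanishes almost surely. This says that neither of the random affine maps $x\mapsto\kappa^{\pm2}x+b\mp a$ has a deterministic fixed point, which is the usual assumption on critical affine recursions \cite{BBE}. Some such condition is needed, as the example $T^\epsilon=D$ shows.

\begin{theorem}
\label{theo-General}
Formula \eqref{eq-Main} holds at every non-degenerate balanced hyperbolic critical point.
\end{theorem}

\noindent {\bf Proof} of Theorem~\ref{theo-Rotating}. Since $\log(\kappa)$ is centered and not constant, each of $1-\kappa^{\pm 2}$ takes both signs with positive probability. No multiple of these variables can therefore be almost surely equal to $b-a<0$ or to $a+b>0$, and Theorem~\ref{theo-General} applies.
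\hfill $\Box$

\vspace{.2cm}

The same reasoning covers the confined type $b>|a|$, which includes the Ising chain. Theorem~\ref{theo-General} also applies to non-degenerate critical points of neither type, a case left open in \cite{DSS2}. An example is $a=0$ with a random sign $b$ independent of $\kappa$. The proof of Theorem~\ref{theo-General} is prepared in Section~\ref{sec-Prep} and carried out in Sections~\ref{sec-Norms} and~\ref{sec-Lyap}.

\section{The matrices near a critical point}
\label{sec-Prep}

This section centers the off-diagonal entries of $T^\epsilon$ and recalls Furstenberg's formula.

\vspace{.2cm}

\noindent {\bf Notations and conventions:} From now on the critical point is non-degenerate. This property is preserved when the signs of $\epsilon,a,b,c$ are all reversed, so we suppose that $\epsilon>0$ is small. The irrelevant overall sign in \eqref{eq-Family} and the upper index $\epsilon$ are dropped. Set
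$$
w\;=\;\log(\kappa)\;,
\qquad
\sigma^2\;=\;\EM(w^2)\;>\;0\;,
\qquad
L\;=\;\log(\epsilon^{-1})\;,
$$
and fix $C_0$ with $|w|\leq C_0$ almost surely. The positive constants $C,C_1,C_2,\ldots$ and those implicit in $\Oo(\cdot)$ depend only on the family \eqref{eq-Family}, and not on $\epsilon$, $t$, $v$ or the realization. The value of $C$ may change from one occurrence to the next.

\subsection{Normal form}

The strict Jensen inequality gives $\EM(\kappa^{\pm 2})>1$. Hence $\xi$ and $\eta$ in \eqref{eq-AlphaBeta} can be chosen such that $\alpha$ and $\beta$ are centered. With this choice, non-degeneracy gives
\begin{equation}
\label{eq-Centered}
\EM(\alpha)\;=\;\EM(\beta)\;=\;0\;,
\qquad
\EM(|\alpha|)\;>\;0\;,
\qquad
\EM(|\beta|)\;>\;0\;.
\end{equation}
Let $B=\left(\begin{smallmatrix} 0 & \eta \\ \xi & 0\end{smallmatrix}\right)$. Replacing $T$ by $(\one+\epsilon B)^{-1}\,T\,(\one+\epsilon B)$ does not change $\gamma$, and it adds $\epsilon(DBD^{-1}-B)+\Oo(\epsilon^2)$ to the bracket in \eqref{eq-Family}. One can therefore assume that
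\begin{equation}
\label{eq-Normal}
T
\;=\;
\left[\one\,+\,\epsilon
\begin{pmatrix} c & \alpha \\ \beta & -c \end{pmatrix}
\,+\,\Oo(\epsilon^2)\right] D
\;.
\end{equation}
Exchanging the two coordinates of $\RM^2$ replaces $(\kappa,\alpha,\beta,c)$ by $(\kappa^{-1},\beta,\alpha,-c)$ and thus preserves all assumptions.

\subsection{Furstenberg's formula}

The following version of the classical formula \cite{Fur,FK} requires no irreducibility. Its short proof is included for completeness.

\begin{lemma}
\label{lem-Furstenberg}
There is a probability measure $\mu$ on the unit circle, depending on $\epsilon$, such that for every norm $\|\cdot\|_*$ on $\RM^2$
\begin{equation}
\label{eq-Furstenberg}
\gamma\;=\;\int\mu(dv)\;\EM\,\log\Big(\frac{\|Tv\|_*}{\|v\|_*}\Big)
\;.
\end{equation}
\end{lemma}

\noindent {\bf Proof.} Let $v^{(0)}$ be uniformly distributed on the unit circle and independent of the matrices, and set $v^{(n)}=T_n\cdots T_1v^{(0)}$. For every matrix $A$ there is a unit vector $e$ such that $\|A\|\,|\langle e,v\rangle|\leq\|Av\|\leq\|A\|$ for all unit vectors $v$. The mean of $\log(|\langle e,v^{(0)}\rangle|)$ is finite and does not depend on $e$. As all norms are equivalent, it follows that
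$$
\frac{1}{N}\,\EM\,\log\Big(\frac{\|v^{(N)}\|_*}{\|v^{(0)}\|_*}\Big)
\;\longrightarrow\;\gamma\;.
$$
By telescoping, the l.h.s.\ is the integral in \eqref{eq-Furstenberg} with $\mu$ replaced by the average $\mu_N$ of the laws of $v^{(n)}/\|v^{(n)}\|$, $n=0,\ldots,N-1$. The integrand is continuous because $T$ and $T^{-1}$ are uniformly bounded. Hence any weak limit point $\mu$ of $(\mu_N)_{N\geq 1}$ satisfies \eqref{eq-Furstenberg} for all norms simultaneously.
\hfill $\Box$

\section{Estimates on the weighted norms}
\label{sec-Norms}

This section provides pointwise estimates on the integrand of \eqref{eq-Furstenberg} for the norms \eqref{eq-Norms}. For a vector $v\neq 0$, which is suppressed in the notation, let
$$
g_t\;=\;\EM\,\log\Big(\frac{\|Tv\|_t}{\|v\|_t}\Big)\;,
\qquad
f_t\;=\;\EM\,\log\Big(\frac{\|Dv\|_t}{\|v\|_t}\Big)\;,
\qquad
p_t\;=\;\frac{e^t\,|v_1|}{\|v\|_t}\;,
\qquad
q_t\;=\;1-p_t\;.
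$$
Differentiation gives
\begin{equation}
\label{eq-Derivatives}
\partial_t\,p_t\;=\;2\,p_tq_t\;,
\qquad
\partial_t\log(\|v\|_t)\;=\;2p_t-1\;,
\qquad
\partial_t^2\log(\|v\|_t)\;=\;4\,p_tq_t\;.
\end{equation}
By the first identity, shifting $t$ by at most $C_0$ changes each of $p_t$ and $q_t$ by a factor between $e^{-2C_0}$ and $e^{2C_0}$. The coefficient $\sigma^2$ in \eqref{eq-Main} comes from the next lemma.

\begin{lemma}
\label{lem-Diagonal}
There is $C_1>0$ such that, for all $t\in\RM$ and $\ell>0$,
\begin{equation}
\label{eq-SumRule}
f_t\;\geq\;C_1\,p_tq_t\;,
\qquad\qquad
\int_{-\ell}^{\ell}dt\;f_t\;=\;\sigma^2\,+\,\Oo(p_{-\ell}+q_{\ell})\;.
\end{equation}
\end{lemma}

\noindent {\bf Proof.} One has $\|Dv\|_t=\|v\|_{t+w}$ and $\EM(w)=0$. Taylor's formula and \eqref{eq-Derivatives} thus give
$$
f_t\;=\;\EM\Big(w^2\int_0^1du\;(1-u)\;4\,p_{t+uw}\,q_{t+uw}\Big)\;.
$$
This implies the first claim with $C_1=2\sigma^2e^{-4C_0}$. The second follows because, for $|s|\leq C_0$,
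$$
\int_{-\ell}^{\ell}dt\;4\,p_{t+s}\,q_{t+s}
\;=\;2\,(1-q_{\ell+s}-p_{-\ell+s})
\;=\;2\,+\,\Oo(p_{-\ell}+q_\ell)\;,
$$
and $\int_0^1du\,(1-u)=\frac{1}{2}$.
\hfill $\Box$

\vspace{.2cm}

For $t\leq 0$, the size of the perturbation in the norm $\|\cdot\|_t$ is measured by $\delta_t=\epsilon\,e^{-2t}\geq\epsilon$. The second inequality below is the only place where \eqref{eq-Centered} is used.

\begin{lemma}
\label{lem-Perturbed}
There are constants $\delta_*\in(0,1)$ and $C$ such that, for all $t\leq 0$ with $\delta_t\leq\delta_*$,
\begin{align}
|g_t-f_t|&\;\leq\;C\,(\delta_t\,p_t+\epsilon)\;,
\label{eq-Compare}
\\
g_t&\;\geq\;C^{-1}\,p_t\,(q_t+\delta_t)\,-\,C\epsilon\;.
\label{eq-Lower}
\end{align}
\end{lemma}

\noindent {\bf Proof.} Let us drop the index $t$ on $f,g,p,q,\delta$ and normalize $\|v\|_t=1$, so that $|v_1|=e^{-t}p$ and $|v_2|=e^{t}q$. By \eqref{eq-Normal},
$$
(Tv)_1\;=\;\kappa v_1+\Oo\big(\epsilon|v_1|+\epsilon|v_2|\big)\;,
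\qquad
(Tv)_2\;=\;\kappa^{-1}v_2+\epsilon\beta\kappa v_1+\Oo\big(\epsilon^2|v_1|+\epsilon|v_2|\big)\;.
$$
After multiplication by $e^t$ and $e^{-t}$ respectively, the two errors are $\Oo(\epsilon p+\epsilon e^{2t}q)$ and $\Oo(\epsilon\delta p+\epsilon q)$. Both are $\Oo(\epsilon)$. If $\nu\in\{-1,1\}$ is such that $\nu v_1v_2\geq 0$, one therefore finds
$$
\|Tv\|_t\;=\;\kappa\,(1+U)\,+\,\Oo(\epsilon)\;,
\qquad
U\;=\;\big|\kappa^{-2}q+\beta\,\nu\delta p\big|\,-\,q\;.
$$
Now $1+U=p+\kappa^{-2}q+\Oo(\delta p)$, and this is at least $\frac{1}{2}e^{-2C_0}$ if $\delta_*$ is small. One can thus take logarithms, and $\EM(w)=0$ leads to
$$
g\;=\;\EM\,\log(1+U)\,+\,\Oo(\epsilon)\;,
\qquad
f\;=\;\EM\,\log(p+\kappa^{-2}q)\;.
$$
This proves \eqref{eq-Compare}.

\vspace{.1cm}

For \eqref{eq-Lower}, consider the function $(x,y)\mapsto\EM\big(|\kappa^{-2}x+\beta y|\big)-|x|$ on $\RM^2$. Since $\EM(\beta)=0$, it is at least $(\EM(\kappa^{-2})-1)|x|$, and for $x=0$ it equals $\EM(|\beta|)\,|y|$. Hence it is strictly positive away from the origin. Being continuous and positively homogeneous of degree one, it is bounded below by $C_2(|x|+|y|)$ for some $C_2>0$. Taking $(x,y)=(q,\nu\delta p)$ and setting $h=q+\delta p$, one obtains $\EM(U)\geq C_2h$. Furthermore $|U|\leq Ch$, and $\log(1+U)\geq U-CU^2$ due to the lower bound on $1+U$. This gives the first of the two inequalities
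$$
g\;\geq\;C_2\,h\,-\,C_3\,h^2\,-\,C\epsilon\;,
\qquad\qquad
g\;\geq\;p\,(C_1\,q-C_4\,\delta)\,-\,C\epsilon\;,
$$
while the second follows from \eqref{eq-Compare} and Lemma~\ref{lem-Diagonal}. The constants remain valid when $\delta_*$ is decreased. Set $h_*=C_2/(2C_3)$.

\vspace{.1cm}

If $h\leq h_*$, the first inequality gives $g\geq\frac{1}{2}C_2h-C\epsilon$, and \eqref{eq-Lower} follows from $h\geq p(q+\delta)$. If $h>h_*$, then $q\geq h_*-\delta_*$. For $\delta_*$ sufficiently small, this ensures $\delta\leq q$ and $C_4\delta\leq\frac{1}{2}C_1q$. The second inequality then gives $g\geq\frac{1}{4}C_1\,p(q+\delta)-C\epsilon$, which is again \eqref{eq-Lower}.
\hfill $\Box$

\section{Asymptotics of the Lyapunov exponent}
\label{sec-Lyap}

It only remains to integrate the estimates of Section~\ref{sec-Norms} over $v$ and $t$.

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-General}. Fix $\delta_*$ such that Lemma~\ref{lem-Perturbed} holds both for $T$ and for the matrix with exchanged coordinates. For $\epsilon<\delta_*$ set
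$$
\ell\;=\;\tfrac{1}{2}\big(L+\log(\delta_*)\big)\;,
\qquad
\Gamma\;=\;|\gamma|+\epsilon\;,
\qquad
P(t)\;=\;\mu(p_t)\;,
$$
where $\mu(\cdot)$ denotes the integral over $v$ w.r.t.\ the measure of Lemma~\ref{lem-Furstenberg}. That lemma states that $\mu(g_t)=\gamma$ for all $t$, and \eqref{eq-Derivatives} shows $P'(t)=2\mu(p_tq_t)\geq 0$. For $t\in[-\ell,0]$ one has $\delta_t=\delta_*e^{-2(t+\ell)}\leq\delta_*$, so integrating \eqref{eq-Lower} over $v$ yields
$$
P'(t)\,+\,\delta_t\,P(t)\;\leq\;C\,\Gamma\;,
\qquad t\in[-\ell,0]\;.
$$
Both summands on the l.h.s.\ are non-negative. The second one, taken at $t=-\ell$, shows
\begin{equation}
\label{eq-Edge}
\mu(p_{-\ell})\;=\;P(-\ell)\;\leq\;C\,\Gamma\;,
\end{equation}
and the first one then implies $P(t)\leq C\,\Gamma\,(1+t+\ell)$ on $[-\ell,0]$. Inserting this into \eqref{eq-Compare} gives
\begin{equation}
\label{eq-Bulk}
\int_{-\ell}^0dt\;\big|\gamma-\mu(f_t)\big|
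\;\leq\;
C\,\Gamma\int_0^\infty du\;(1+u)\,e^{-2u}\,+\,C\epsilon\ell
\;\leq\;
C\,\big(|\gamma|+\epsilon L\big)\;.
\end{equation}
Exchanging the two coordinates replaces $t$ by $-t$ and interchanges $p$ and $q$. Hence \eqref{eq-Edge} also holds for $\mu(q_\ell)$, and \eqref{eq-Bulk} also holds for the integral over $[0,\ell]$. Together with \eqref{eq-SumRule}, these bounds show
$$
2\ell\,\gamma
\;=\;
\mu\Big(\int_{-\ell}^{\ell}dt\;f_t\Big)\,+\,\Oo\big(|\gamma|+\epsilon L\big)
\;=\;
\sigma^2\,+\,\Oo\big(|\gamma|+\epsilon L\big)\;.
$$
As $2\ell=L+\Oo(1)$, this reads $L\gamma=\sigma^2+\Oo(|\gamma|+\epsilon L)$. For large $L$ it first implies $\gamma=\Oo(L^{-1})$, and then $L\gamma=\sigma^2+\Oo(L^{-1})$, which is \eqref{eq-Main}.
\hfill $\Box$

\end{document}
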